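\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Oe}{{\Omega_\ep}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vg}{\vc{g}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vW}{\vc{W}}
\newcommand{\vM}{\vc{M}}
\newcommand{\vD}{\vc{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{\,{\rm d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

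\begin{document}

\title{Topographic drag in the singular limit for compressible rotating fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the drag exerted by small-scale topography on a geostrophic flow from the three-dimensional compressible Navier--Stokes system with complete slip, as the Mach and Rossby numbers tend to zero. There is a critical height of the relief. Below it the relief has no effect, at it the quasi-geostrophic equation acquires an explicit and in general nonlinear drag, and above it the flow over the relief is blocked. The drag persists as the viscosity vanishes and gives the exact rate of anomalous dissipation. The results hold for weak solutions with large ill-prepared data, over periodic or random relief, provided the Reynolds number of a single bump stays bounded.
\end{abstract}

\maketitle

\section{Introduction}

We study a rotating barotropic fluid whose Mach and Rossby numbers both equal $\ep$:
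\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1\ep\,\vg\times\vr\vu+\frac1{\ep^2}\nabla p(\vr)=\nu\Div\St(\nabla\vu),\label{i2}
\end{gather}
where
\[
\St(\nabla\vu)=\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I,\qquad \vg=[0,0,1].
\]
The viscosity $\nu\in(0,1]$ may be fixed or tend to zero with $\ep$. For fixed $\nu$, Feireisl, Gallagher and Novotn\'y \cite{FGN} proved that weak solutions between two flat slip walls converge to a planar quasi-geostrophic flow, on which the walls exert no force. In models of the atmosphere and the ocean, however, the force exerted by unresolved relief is an essential term. It is inserted through a drag law obtained from linear wave theory or from formal expansions. Our aim is to derive such a law from \eqref{i1}, \eqref{i2}.

The fluid occupies the domain
\begin{equation}\label{i3}
\Oe=\{h(x_h)<x_3<1\},\qquad h(x_h)=\delta\,\chi(x_h)\,\eta(x_h/\ell),\qquad x_h\in\R^2 .
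\end{equation}
The profile $\eta$ describes bumps of width $\ell\to0$ and height $\delta\ll\ell$, and $\chi\in C_c^\infty(\R^2)$ delimits the rough region. We impose complete slip,
\begin{equation}\label{i4}
\vu\cdot\vc n=0,\qquad [\St(\nabla\vu)\vc n]\times\vc n=0\quad\text{on }\partial\Oe ,
\end{equation}
so that no friction is built into the problem. The initial data are ill prepared:
\begin{equation}\label{i5}
\vr(0)=1+\ep r_{0,\ep},\quad \vu(0)=\vu_{0,\ep},\qquad
\|r_{0,\ep}\|_{L^2\cap L^\infty(\Oe)}+\|\vu_{0,\ep}\|_{L^2(\Oe)}\le C .
\end{equation}

The subscript $h$ marks horizontal components and operators, and planar vectors are identified with horizontal ones. We put $\vv^\perp=\vg\times\vv=[-v_2,v_1]$, $\nabla_h^\perp=[-\partial_2,\partial_1]$ and $\curl_h\vv=\partial_1v_2-\partial_2v_1$. If $(\vr-1)/\ep\to r$ and $\vu\to\vU$, the singular terms force $r=r(t,x_h)$ and $\vU=\nabla_h^\perp r$. The equation for $r$ depends on the ratio of $\delta$ to the \emph{critical height}
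\begin{equation}\label{i6}
\delta_*=\min\Big\{\sqrt{\ep\ell},\ \frac{\ep\sqrt\nu}{\ell}\Big\}.
\end{equation}
When this ratio has a finite limit and $\nu\to\nu_0$, we obtain
\begin{equation}\label{i7}
\partial_t(\Delta_hr-r)+\nabla_h^\perp r\cdot\nabla_h\Delta_hr+\curl_h\big(\chi^2\vD(\nabla_h^\perp r)\big)=\nu_0\Delta_h^2r ,
\end{equation}
with the drag $\vD$ given by \eqref{w6} below. When the ratio tends to infinity, the rough region becomes an obstacle extending over the whole depth.

The mechanism is as follows. The bumps lift the fluid with velocity $\vU\cdot\nabla_hh$ and launch inertial lee waves. These waves are small, but their horizontal velocity is correlated with $h$, so they carry a mean mass flux of order $\ep$ along the bottom. The Coriolis force on the compensating return flow is of order one, and it is the drag.

Section \ref{w} contains the hypotheses and the main results. Section \ref{a} collects the uniform bounds and a calculus for oscillating functions. The acoustic waves and the lee waves are constructed in Section \ref{aw}, and the limit is identified in Section \ref{c}.

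\section{Preliminaries}\label{w}

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $\ep$, and $f\ll g$ if $f/g\to0$. A field is called \emph{tangent} if its normal component vanishes on $\partial\Oe$. The index $\ep$ is mostly omitted.

\subsection{Weak solutions}

The pressure satisfies, for some $\gamma>3/2$,
\begin{equation}\label{w1}
\begin{gathered}
p\in C^1[0,\infty)\cap C^2(0,\infty),\qquad p(0)=0,\qquad p'>0\text{ on }(0,\infty),\\
p'(1)=1,\qquad \lim_{\vr\to\infty}\vr^{1-\gamma}p'(\vr)\in(0,\infty).
\end{gathered}
\end{equation}
Let $H(\vr)=\vr\int_1^\vr p(z)z^{-2}\rd z$ and $E(\vr,\tvr)=H(\vr)-H(\tvr)-H'(\tvr)(\vr-\tvr)$. A \emph{weak solution} is a pair $\vr\ge0$, $\vu\in L^2(0,T;W^{1,2}(\Oe))$, with $\vu$ tangent, such that:
\begin{itemize}
\item equation \eqref{i1} and its initial condition hold against all test functions in $C_c^\infty([0,T)\times\overline\Oe)$;
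\item equation \eqref{i2} and its initial condition hold against all tangent test fields $\varphi$ of this class, the viscous term being $-\nu\int\St(\nabla\vu):\nabla\varphi$;
\item for a.a.\ $\tau\in(0,T)$ the quantity
\[
\int_\Oe\Big(\frac12\vr|\vu|^2+\frac1{\ep^2}E(\vr,1)\Big)(\tau)+\nu\int_0^\tau\!\!\int_\Oe\St(\nabla\vu):\nabla\vu
\]
does not exceed the energy of the initial data.
\end{itemize}
These are the solutions provided by the theory of Lions \cite{L} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}; see \cite{FNbook} for slip conditions. Only the listed properties will be used.

\subsection{The topography and the drag}

We take real functions $\chi\in C_c^\infty(\R^2)$ and $\eta\in C^\infty(\R^2)$ with $|\chi|,|\eta|\le1$, and put $K={\rm supp}\,\chi$. All derivatives of $\eta$ are bounded, and its Fourier transform is supported in $\{|k|\ge k_0\}$ for some $k_0>0$.

For $f\in L^\infty(\R^2)$ let $f_N(y)$ be the mean of $f$ over the disc of radius $N\in\mathbb N$ centred at $y$. Let $\mathcal Z$ be the closed subspace of those $f$ for which
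\[
\lim_{N\to\infty}\limsup_{L\to\infty}L^{-2}\int_{|y|<L}|f_N|^2\rd y=0 .
\]
We assume that $\eta$ has a correlation function $\Gamma$, in the sense that
\begin{equation}\label{w2}
\eta(\cdot)\,\eta(\cdot+y)-\Gamma(y)\in\mathcal Z\quad\text{for every }y\in\R^2 .
\end{equation}
This holds for periodic and almost periodic profiles. By the pointwise and mean ergodic theorems, it also holds for almost every realization of a stationary ergodic field with the above bounds. The function $\Gamma$ is smooth and positive definite, so $\Gamma(y)=\int e^{\ri k\cdot y}\rd\sigma(k)$. The \emph{power spectrum} $\sigma\ge0$ is even, has moments of all orders, and is supported in $\{|k|\ge k_0\}$.

The parameters satisfy
\begin{equation}\label{w3}
\ell\to0,\qquad \sqrt\ep\lesssim\ell\lesssim\nu\le1,\qquad \ep\nu\ll\ell^2,\qquad 0\le\delta\ll\ell .
\end{equation}
In particular the bumps are gentle, they are wider than the Ekman length $\sqrt{\ep\nu}$, and their Reynolds number $\ell/\nu$ is bounded. For fixed viscosity, all widths $\sqrt\ep\ll\ell\ll1$ are allowed. Passing to a subsequence, we suppose that $\nu\to\nu_0$ and
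\begin{equation}\label{w4}
\alpha:=\frac{\ep\nu}{\ell^3}\to\alpha_0\in[0,\infty],\qquad \frac\ell\nu\to\beta\in[0,\infty),\qquad \kappa_\ep:=\frac{\delta^2}{\delta_*^2}\to\kappa\in[0,\infty].
\end{equation}
Define the positive function
\begin{equation}\label{w5}
G(k,z)=
\begin{cases}
|k|/(|k|^4+\beta^2z^2)&\text{if }\alpha_0=0,\\
\min\{1,\alpha_0\}\,{\rm Re}\coth\big(\alpha_0|k|(|k|^2+\ri\beta z)\big)&\text{if }0<\alpha_0<\infty,\\
1&\text{if }\alpha_0=\infty .
\end{cases}
\end{equation}
For $\kappa<\infty$ the drag is the smooth map
\begin{equation}\label{w6}
\vD(\vU)=\kappa\int_{\R^2}\frac{k\,(k\cdot\vU)}{|k|}\,G(k,k\cdot\vU)\rd\sigma(k).
\end{equation}

\subsection{Main results}

Let $\Omega=\R^2\times(0,1)$ and $[r_0,\vU_0]\in L^2(\Omega;\R^4)$. We extend $r_0$ and $\vU_{0,h}$ as even, and $U_{0,3}$ as odd, $2$-periodic functions of $x_3$. The initial condition for \eqref{i7} is
\begin{equation}\label{w7}
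r(0)=\tilde r\in W^{1,2}(\R^2),\qquad \tilde r-\Delta_h\tilde r=\int_0^1(r_0-\curl_h\vU_0)\rd x_3 .
\end{equation}
We call $r$ \emph{smooth} if $r\in C^\infty([0,T];W^{j,2}(\R^2))$ for every $j$. As shown in Section~\ref{cu}, a datum $\tilde r\in\bigcap_jW^{j,2}$ gives a unique smooth solution for some $T>0$, and for all $T$ if $\vD$ is a multiple of the identity. If $\nu_0>0$, every datum $\tilde r\in W^{1,2}$ gives a unique solution in $C([0,T];W^{1,2})\cap L^2(0,T;W^{2,2})$ for all $T$.

\begin{Theorem}\label{T1}
Assume \eqref{w1}--\eqref{w4} with $\kappa<\infty$. Let $\vr_\ep,\vu_\ep$ be any weak solutions of \eqref{i1}--\eqref{i5} with
\[
\|r_{0,\ep}-r_0\|_{L^2(\Oe)}+\|\vu_{0,\ep}-\vU_0\|_{L^2(\Oe)}\to0 .
\]
Let $r$ be the solution of \eqref{i7}, \eqref{w7} on $[0,T]$, supposed smooth if $\nu_0=0$, and let $\vU=\nabla_h^\perp r$. Then, for every ball $B\subset\R^3$ and every $t_0\in(0,T)$,
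\begin{equation}\label{w8}
\esssup_{t_0<t<T}\Big(\|\sqrt{\vr_\ep}(\vu_\ep-\vU)\|_{L^2(\Oe\cap B)}+\Big\|\frac{\vr_\ep-1}\ep-r\Big\|_{L^{3/2}(\Oe\cap B)}\Big)\to0 .
\end{equation}
If $\nu_0=0$, then moreover, for every $\tau\le T$,
\begin{equation}\label{w9}
\nu\int_0^\tau\!\!\int_\Oe\St(\nabla\vu_\ep):\nabla\vu_\ep\ \longrightarrow\ \int_0^\tau\!\!\int_{\R^2}\chi^2\,\vD(\vU)\cdot\vU .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T2}
Assume \eqref{w1}--\eqref{w4} with $\kappa=\infty$. Let $\vr_\ep,\vu_\ep$ be any weak solutions of \eqref{i1}--\eqref{i5}, with $\vu_\ep$ extended by zero. Every weak limit point $\vU$ of $\vu_\ep$ in $L^2((0,T)\times\Omega)$ is horizontal, is independent of $x_3$, and satisfies
\[
\chi\,k\cdot\vU=0\quad\text{for all }k\in{\rm supp}\,\sigma .
\]
In particular, $\vU=0$ a.e.\ on $\{\chi\neq0\}$ unless $\sigma$ is supported on a line.
\end{Theorem}

No smallness is required of the data, of $\kappa$, or of $\beta$. For $\kappa=0$ we find the equation of the flat slab. For $0<\kappa<\infty$ we have $\vD(\vU)\cdot\vU>0$ unless $\vU$ is orthogonal to ${\rm supp}\,\sigma$. Thus the threshold \eqref{i6} is sharp.

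To illustrate the three cases of \eqref{w5}, let $\eta=\frac12(\cos y_1+\cos y_2)$ and $\delta=\delta_*$.
\begin{itemize}
\item For $\ell=\ep^{1/2}$, $\delta=\ep^{3/4}$ and \emph{any} viscosity $\ep^{1/2}\ll\nu\ll1$, we have $\vD(\vU)=\vU/8$. The waves are absorbed before they reach the lid. The drag does not depend on the viscosity, and the convergence holds for all $T$.
\item For the same bottom and $\nu=\ep^{1/2}$, the waves are reflected by the lid and the drag has resonance peaks:
\[
D_j(\vU)=\frac{U_j\sinh2}{8(\cosh2-\cos2U_j)} .
\]
\item For $\ep^{1/2}\ll\ell=\nu\ll1$, the disturbances are columns and $D_j(\vU)=U_j/(8+8U_j^2)$. The choice $\ell=1/|\log\ep|$ gives anomalous dissipation over a slip wall that becomes flat in every $C^j$ norm.
\end{itemize}
The assumption $\ell\lesssim\nu$ is essential to our stability argument, and we make no claim for $\ell/\nu\to\infty$.

\subsection{Related results}

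For flat slip walls, the limit was found in \cite{FGN}; see \cite{FGGN} for other scalings. Feireisl and Novotn\'y \cite{FN} treated vanishing viscosity by combining dispersion with the relative energy inequality of \cite{FJN}, and we follow them in handling the ill-prepared part of the data.

With no-slip walls, friction arises from Ekman layers, see Grenier and Masmoudi \cite{GM}. The closest rigorous result is that of G\'erard-Varet \cite{GV}. He obtains a nonlinear Ekman friction for periodic roughness whose height and width both equal the Ekman length; non-periodic layers are studied in \cite{DGV}. That friction is defined through a nonlinear cell problem and requires a smallness assumption. The drag \eqref{w6} has a different origin: it is a pressure force, carried into the bulk by waves.

Without rotation and for fixed viscosity, Casado-D\'iaz, Luna-Laynez and Su\'arez-Grau \cite{CLS} found a similar trichotomy for slip walls, with critical height $\ell^{3/2}$. In our regime $\nu\delta_*^2\ll\ell^3$, so that effect is negligible at the height $\delta_*$. For the inviscid limit of non-rotating planar flows over rough slip walls see \cite{GLNR}. Homogenization of the planar quasi-geostrophic and lake equations is studied by Bresch and G\'erard-Varet \cite{BGV}, and that of the lake equations by Duerinckx and Gloria \cite{DG}.

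The linear calculation behind \eqref{w5} is of a kind familiar in geophysical fluid dynamics. We refer to Stewartson and Cheng \cite{SC} and Johnson \cite{J} for inertial waves over obstacles, and to Vanneste \cite{V} and Constantinou and Young \cite{CY} for the form stress in planar models. For $\alpha_0=0$, the linear growth at low speed and the inverse decay at high speed are the two laws of Radko's ``sandpaper'' theory \cite{R}. We are not aware of an earlier proof that these laws govern solutions of the three-dimensional nonlinear equations, even in the incompressible case.

\section{Uniform bounds}\label{a}

Put
\[
a=\min\{1,\alpha\},\quad d=\min\{1,1/\alpha\},\quad A=\frac\ep{\delta_*}=\frac\ell{\sqrt{\nu d}},\quad\theta=\frac\ell d,\quad s=\frac\delta\ell .
\]
Here $s$ is the slope of the bumps, while $A$ and $d$ will be the amplitude and the vertical extent of the lee waves. We have $\delta_*^2=\ep\ell a$, $\alpha d=a$ and $A^2=\max\{\ep/\ell,\ell^2/\nu\}$. Hence \eqref{w3} gives
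\begin{equation}\label{a1}
A\lesssim\sqrt\ell\lesssim\sqrt\nu,\qquad \alpha\ell\le\theta\to0,\qquad \frac\ell{\sqrt\nu}\to0,\qquad\frac{\ep\sqrt\nu}{\ell^2}\to0 .
\end{equation}
If $\kappa<\infty$, then also
\begin{equation}\label{a2}
s\lesssim aA,\qquad \delta A+\delta\ell+\delta^2/d\lesssim\ep,\qquad s^2/d\lesssim\ep\alpha/\ell\lesssim\theta .
\end{equation}
Unmarked space integrals are over $\Oe$, $\|\cdot\|$ is the norm of $L^2(\Oe)$, and
\[
\|\vv\|_\nu^2=\|\vv\|^2+\nu\|\nabla\vv\|^2,\qquad\text{so that}\quad\|\vv\|_{W^{1,2}}\le\nu^{-1/2}\|\vv\|_\nu .
\]

\subsection{Energy estimates}

The substitution $x_3\mapsto(x_3-h)/(1-h)$ maps $\Oe$ onto $\Omega$ with Jacobian matrix $\mathbb I+O(s)$. Therefore the Sobolev and trace inequalities hold on $\Oe$ uniformly for small $\ep$. So does Korn's inequality
\[
\|\vv\|^2_{W^{1,2}}\lesssim\|\vv\|^2+\int\St(\nabla\vv):\nabla\vv :
\]
it holds on a unit cube (see the appendix of \cite{FNbook}), hence on $\Omega$, and the error $O(s^2)\|\nabla\vv\|^2$ is absorbed.

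For $\tvr$ close to $1$,
\begin{equation}\label{a3}
E(\vr,\tvr)\gtrsim|\vr-\tvr|^2\ \text{ if }\vr\in[\tfrac12,2],\qquad E(\vr,\tvr)\gtrsim1+\vr^\gamma\ \text{ otherwise}.
\end{equation}
We call the two corresponding subsets of $\Oe$ essential and residual. The energy inequality gives, for a.a.\ $t$,
\begin{equation}\label{a4}
\|\sqrt\vr\,\vu\|\lesssim1,\qquad \|\sqrt\vr-1\|^2+\int_{\rm ess}|\vr-1|^2+\int_{\rm res}(1+\vr^\gamma)\lesssim\ep^2 .
\end{equation}

\begin{Lemma}\label{La1}
For a.a.\ $t$ and all $\vv\in W^{1,2}(\Oe;\R^3)$,
\begin{gather}
\int|\vr-1||\vv|^2\lesssim\frac\ep\nu\|\vv\|_\nu^2,\qquad \int|\vr-1||\vv|\lesssim\ep\|\vv\|_\nu,\label{a5}\\
\|\vv\|_\nu^2\lesssim\int\vr|\vv|^2+\nu\int\St(\nabla\vv):\nabla\vv .\label{a6}
\end{gather}
If $\vv$ is tangent and $\vc f\in W^{1,\infty}(\Oe;\R^3)$, then
\begin{equation}\label{a7}
\Big|\int\vr(\vv\cdot\nabla\vc f)\cdot\vv\Big|\lesssim\|\vc f\|_{L^\infty}\|\vv\|\|\nabla\vv\|+\frac\ep\nu\|\nabla\vc f\|_{L^\infty}\|\vv\|_\nu^2 .
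\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{a4}, $\vr-1=O(\ep)$ in $L^2+L^{3/2}$, and $W^{1,2}\subset L^4\cap L^6$. This proves the first bound, and hence $\|\sqrt\vr\,\vv\|\lesssim\|\vv\|_\nu$. The second follows from $\vr-1=(\sqrt\vr-1)(\sqrt\vr+1)$. Since $\ep/\nu\to0$, the first bound and Korn's inequality give \eqref{a6}. For \eqref{a7}, replace $\vr$ by $1$ using \eqref{a5} and integrate by parts.
\end{proof}

In particular, $\int_0^T\|\vu\|_\nu^2\rd t\lesssim1$.

A family of linear forms $\Lambda_\ep(t)$ is called \emph{negligible} if
\[
|\Lambda_\ep(t)\vv|\le c_\ep(t)\|\vv\|_\nu\ \text{ for all tangent }\vv,\qquad c_\ep\to0\text{ in }L^2(0,T).
\]
A field $\vc f$ is negligible if the form $\vv\mapsto\int\vc f\cdot\vv$ is.

\subsection{Oscillating functions}

A \emph{symbol} is a smooth, possibly $\ep$-dependent function $b(t,x,k)$, defined for $t\in[0,T]$, $x\in\R^2\times[-\delta,1]$ and $|k|>k_0/2$, which vanishes for $x_h\notin K$. It is \emph{dominated} by a function $\phi(x_3)$ if, for every multi-index $j$,
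\[
|\partial^j_{t,x_h,k}b|\le C_j(1+|k|)^{N_j}\phi(x_3),
\]
with $C_j,N_j$ independent of $\ep$. We multiply $b$ by a fixed smooth radial cut-off in $k$, equal to $0$ for $|k|\le2k_0/3$ and to $1$ for $|k|\ge3k_0/4$, and let it act on $\eta$ as a Fourier multiplier:
\[
\langle b\rangle(t,x)=\big(b(t,x,-\ri\nabla_y)\eta\big)(x_h/\ell).
\]
This function is real if $b(-k)=\overline{b(k)}$. Let $\tilde\eta=(1-\Delta)^J\eta$ with $J$ large, and let $\mathcal K$ be the inverse Fourier transform of $(1+|k|^2)^{-J}b$. Then
\begin{equation}\label{a8}
\langle b\rangle=\int_{\R^2}\mathcal K(t,x,y)\,\tilde\eta(x_h/\ell-y)\rd y,\qquad |\mathcal K|+|\nabla_h\mathcal K|\lesssim\frac{\phi(x_3)}{(1+|y|)^3}.
\end{equation}
Consequently,
\begin{equation}\label{a9}
|\langle b\rangle|\lesssim\phi,\qquad \nabla_h\langle b\rangle=\ell^{-1}\langle\ri kb\rangle+\langle\nabla_hb\rangle .
\end{equation}

\begin{Lemma}\label{La2}
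Let $b$ be a vector-valued symbol.
\begin{enumerate}
\item[(i)] If $b$ is dominated by $\phi$, then
\[
\Big|\int\langle b\rangle\cdot\vv\Big|\lesssim\frac\ell{\sqrt\nu}\big(\|\phi\|_{L^2(-\delta,1)}+s\|\phi\|_{L^\infty}\big)\|\vv\|_\nu .
\]
\item[(ii)] If $b$ is independent of $x_3$ and dominated by $1$, then $\eta(x_h/\ell)\langle b\rangle-\int b\rd\sigma(k)$ is negligible.
\end{enumerate}
\end{Lemma}

\begin{proof}
We argue componentwise. With $c=-\ri kb/|k|^2$, formula \eqref{a9} gives $\langle b\rangle=\ell\Div_h\langle c\rangle-\ell\langle\Div_hc\rangle$. Integration by parts proves (i), because $|\vc n_h|\lesssim s$ on $\partial\Oe$.

For (ii), let $f\in\mathcal Z$ and let $\psi\in W^{1,2}(\R^2)$ be supported in $K$. Comparing $\psi$ with its means over discs of radius $N\ell\le1$, we get
\[
\Big|\int_{\R^2}f(x_h/\ell)\psi\rd x_h\Big|\le\|f_N(\cdot/\ell)\|_{L^2(K)}\|\psi\|_{L^2}+CN\ell\|f\|_{L^\infty}\|\nabla\psi\|_{L^2}.
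\]
Let $\ep\to0$ and then $N\to\infty$. Since $\ell\ll\sqrt\nu$, the left side is at most $c_\ep(f)(\|\psi\|_{L^2}+\sqrt\nu\|\nabla\psi\|_{L^2})$, where $c_\ep(f)\to0$ and $c_\ep(f)\lesssim\|f\|_{L^\infty}$.

Because $\mathcal Z$ is closed, we may differentiate \eqref{w2} in $y$. With $\tilde\Gamma=(1-\Delta)^J\Gamma$, this shows that $f^y=\eta\,\tilde\eta(\cdot-y)-\tilde\Gamma(-y)$ belongs to $\mathcal Z$. It is bounded uniformly in $y$. By \eqref{a8},
\[
\eta(x_h/\ell)\langle b\rangle-\int b\rd\sigma=\int_{\R^2}\mathcal K(t,x_h,y)f^y(x_h/\ell)\rd y .
\]
We apply the previous estimate to $\psi=\mathcal K(t,\cdot,y)\int_h^1v\rd x_3$, for which $\|\psi\|_{L^2}+\sqrt\nu\|\nabla\psi\|_{L^2}\lesssim(1+|y|)^{-3}\|v\|_\nu$. Dominated convergence in $y$ finishes the proof.
\end{proof}

\section{Propagation of waves}\label{aw}

\subsection{Acoustic waves}

The unbalanced part of the data is carried away by the system
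\begin{equation}\label{aw1}
\partial_t\zeta+\frac1\ep\Div\vW=0,\qquad\partial_t\vW+\frac1\ep(\vg\times\vW+\nabla\zeta)=\nu\Div\St(\nabla\vW).
\end{equation}
We solve it on $\R^2\times(\R/2\mathbb Z)$, with $\zeta,\vW_h$ even and $W_3$ odd in $x_3$.

\begin{Lemma}\label{Law}
For every $\vartheta>0$ and small $\ep$ there are smooth real solutions of \eqref{aw1} with
\[
\limsup_{\ep\to0}\big\|[\zeta,\vW](0)-[r_0-\tilde r,\vU_0-\nabla_h^\perp\tilde r]\big\|_{L^2}\le\vartheta .
\]
For $t\le T$, these solutions and all their space derivatives are $O(1)$ in $L^2$, $O((1+t/\ep)^{-1/2})$ in $L^\infty$, and $O((1+t/\ep)^{-2})$ uniformly for $x_h\in K$. The constants depend on $\vartheta$.
\end{Lemma}

\begin{proof}
In Fourier variables $(\xi,n)\in\R^2\times\pi\mathbb Z$, the system reads $\ep\partial_tX+(\mathcal B+\ep\nu\mathcal V)X=0$, with $\mathcal B$ skew-Hermitian and $\mathcal V$ polynomial. As computed in \cite{FGN}, the eigenvalues of $\mathcal B$ are $\pm\ri\omega_+$ and $\pm\ri\omega_-$, where
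\[
2\omega_\pm^2=1+|\xi|^2+n^2\pm\sqrt{(1+|\xi|^2+n^2)^2-4n^2}.
\]
For $\xi\ne0$ the nonzero eigenvalues are simple. Their derivatives in $|\xi|$ do not vanish, since that of $\omega_+$ is positive and $\omega_-=|n|/\omega_+$. A kernel exists only for $n=0$, and it is spanned by $[1,\ri\xi^\perp,0]$ and $[0,\vg]$. By \eqref{w7} and parity, the datum to be approximated is orthogonal to this kernel. We approximate it by $X_0$ with the same symmetries and orthogonality, whose Fourier transform is smooth, is supported in an annulus in $\xi$, and involves finitely many $n$.

On this compact set, each nonzero eigenvalue $\ri\omega$ continues to a simple eigenvalue $\ri\omega+\ep\nu\gamma_\ep$ of $\mathcal B+\ep\nu\mathcal V$. The functions $\gamma_\ep$ are bounded in every $C^j$, and the spectral projections $\Pi_\ep$ converge in every $C^j$. Let $[\zeta,\vW]$ have the Fourier transform $\sum e^{-\ri\omega t/\ep}e^{-\nu\gamma_\ep t}\Pi_\ep\hat X_0$. As the sum runs over all nonzero $\omega$, reality and parity are preserved.

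The amplitudes are bounded in $C_c^\infty$, which gives the $L^2$ bound. For $|x_h|\le ct/\ep$ with $c$ small, the phase $x_h\cdot\xi-\omega t/\ep$ is non-stationary, and the integral is $O((\ep/t)^2)$. For $|x_h|\ge ct/\ep$, stationary phase in the angle of $\xi$ gives $O(|x_h|^{-1/2})$.
\end{proof}

\subsection{Lee waves}

We use two identities for the flux through the bottom. If $\Div\vc f=0$ in $\R^2\times[-\delta,1]$, then
\begin{equation}\label{aw2}
(f_3-\vc f_h\cdot\nabla_hh)|_{x_3=h}=f_3|_{x_3=0}-\Div_h\int_0^h\vc f_h\rd x_3 .
\end{equation}
For a planar field $\vM(t,x_h)$, define the \emph{return flow}
\begin{equation}\label{aw3}
\cL\vM=\Big[\frac{\vM}{1-h},\ (1-x_3)\Div_h\frac{\vM}{1-h}\Big].
\end{equation}
It is solenoidal and tangent to the lid. For $\vc f=\cL\vM$, the left side of \eqref{aw2} equals $\Div_h\vM$.

The next proposition is the main step of the proof.

\begin{Proposition}\label{Paw}
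Let $\kappa<\infty$, let $r$ be smooth, and put $\vU=\nabla_h^\perp r$ and $\vc F=\chi^2\vD(\vU)$. There are smooth real $\vw$ and $\Psi$, vanishing for $x_h\notin K$, such that $\Div\vw=0$, the field $\vU+\vw$ is tangent, and
\begin{equation}\label{aw4}
|\vw|+|\partial_t\vw|+\ell|\nabla\vw|+|\Psi|+|\partial_t\Psi|+|\nabla\Psi|\lesssim A,\qquad\nu\|\nabla\vw\|^2\lesssim1 .
\end{equation}
Moreover, the field $\vc N=\partial_t\vw+\vU\cdot\nabla\vw+\ep^{-1}(\vg\times\vw+\nabla\Psi)$ satisfies $\ep\|\vc N\|_{L^\infty}\to0$, and the form
\begin{equation}\label{aw5}
\vv\mapsto\int(\vc N-\vc F)\cdot\vv+\nu\int\St(\nabla\vw):\nabla\vv
\end{equation}
is negligible.
\end{Proposition}

\begin{proof}
\emph{Step 1: vertical profiles.} Put
\[
\lambda=\frac{\nu|k|^2}{\ell^2}+\frac{\ri k\cdot\vU}\ell,\qquad m=\frac{\ep|k|\lambda}\ell=\alpha|k|\Big(|k|^2+\ri\frac\ell\nu\,k\cdot\vU\Big),
\]
\[
P=\frac{\sinh(m(1-x_3))}{\sinh(m(1+\delta))},\qquad Q=\frac{\cosh(m(1-x_3))}{\sinh(m(1+\delta))}.
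\]
Then $\partial_3P=-mQ$, $\partial_3Q=-mP$, $P|_{x_3=1}=0$ and $P|_{x_3=-\delta}=1$. Let $c_0=k_0^3/16$ and
\[
\phi_\alpha(x_3)=e^{-c_0\alpha(x_3+\delta)},\qquad\text{so that}\quad\|\phi_\alpha\|_{L^2(-\delta,1)}\lesssim\sqrt d .
\]
We claim that $\chi P$ and $a\chi Q$ are dominated by $\phi_\alpha$. Indeed, $P$ and $Q$ equal
\[
\frac{e^{-m(x_3+\delta)}\mp e^{-m(2+\delta-x_3)}}{1-e^{-2m(1+\delta)}} .
\]
We have ${\rm Re}\,m\ge2c_0\alpha$, and $m/\alpha$ and its derivatives are bounded by powers of $1+|k|$, because $\ell\lesssim\nu$. Up to such powers, the numerators and their derivatives in $(t,x_h,k)$ are $O(\phi_\alpha)$, and for $\alpha\le1$ those of the numerator of $P$ are $O(\alpha)$. The denominator has modulus $\gtrsim a$, and its derivatives are $O(a)$ in the same sense. This proves the claim. Since $\alpha d=a$, it remains true after applying any power of $d\partial_3$.

We write $\cO(c)$ for any $\langle b\rangle$ such that $(d\partial_3)^jb$ is dominated by $c\phi_\alpha$ for every $j$. The operators $\partial_t$, $\nabla_h$ and $\partial_3$ map $\cO(c)$ into $\cO(c)$, $\cO(c/\ell)$ and $\cO(c/d)$, respectively.

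\smallskip
\emph{Step 2: the interior equation.} Define
\begin{gather*}
\vc Z=-\delta\Big\langle\chi\frac{k\,(k\cdot\vU)}{|k|^2}P\Big\rangle,\qquad\Psi=\delta\Big\langle\ri\chi\frac{k\cdot\vU}{|k|}Q\Big\rangle,\\
\vw^0=[\nabla_h^\perp\Psi+\partial_3\vc Z,\ -\Div_h\vc Z].
\end{gather*}
These functions are real, $\Div\vw^0=0$, and $w^0_3=0$ on the lid. By \eqref{a2} and \eqref{a9}, we have $\Psi=\cO(\ell A)$ and
\begin{equation}\label{aw6}
\vw^0=\langle\vc b\rangle+\cO(\theta A),\qquad\vc b=s\chi\,(k\cdot\vU)\Big[-\frac{k^\perp}{|k|}Q,\ \ri P\Big],\qquad\langle\vc b\rangle=\cO(A).
\end{equation}
Thus $\vw^0$ and $\Psi$ obey \eqref{aw4}, because $\nu A^2d/\ell^2=1$. The relation $m/\ep=\lambda|k|/\ell$ gives the exact identity
\[
\ep^{-1}(\vg\times\vw^0+\nabla\Psi)=\ep^{-1}[\partial_3\vc Z^\perp,\partial_3\Psi]=-\langle\lambda\vc b\rangle .
\]
On the other hand, \eqref{a9} and $\ell\lesssim\nu$ yield
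\[
(\partial_t+\vU\cdot\nabla-\nu\Delta)\vw^0=\langle\lambda\vc b\rangle+\cO(\theta\nu A/\ell^2).
\]
Let $\vc N^0$ be defined like $\vc N$, with $\vw^0$ in place of $\vw$. Then
\begin{equation}\label{aw7}
\vc N^0-\nu\Delta\vw^0=\cO(\theta\nu A/\ell^2).
\end{equation}
By Lemma \ref{La2}(i), this field acts on $\vv$ with a bound $C\theta(1+s/\sqrt d)\|\vv\|_\nu$, so it is negligible. Also $\ep|\vc N^0|\lesssim\ep\nu A/\ell^2\to0$.

\smallskip
\emph{Step 3: the boundary stress.} Choose $\omega(x_3)$ equal to $1$ outside $(\ell,1-\ell)$ and to $0$ on $[2\ell,1-2\ell]$, with $|\omega^{(j)}|\lesssim\ell^{-j}$. Put $\vw^b=\omega\vw^0$. Since $\vw^b=\vw^0$ near $\partial\Oe$, Green's formula gives
\[
\nu\int\big(\St(\nabla\vw^0):\nabla\vv+\Delta\vw^0\cdot\vv\big)=\nu\int\big(\St(\nabla\vw^b):\nabla\vv+\Div\St(\nabla\vw^b)\cdot\vv\big).
\]
We have $\sqrt\nu\|\nabla\vw^b\|\lesssim A\sqrt{\nu/\ell}=\sqrt\theta$. The field $\Div\St(\nabla\vw^b)$ has a symbol dominated by $A\ell^{-2}\mathbf 1_{{\rm supp}\,\omega}$. By Lemma \ref{La2}(i) and \eqref{a2}, its contribution is at most
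\[
C\,\frac{\sqrt\ell+s}{\sqrt d}\,\|\vv\|_\nu\lesssim\sqrt\theta\,\|\vv\|_\nu .
\]
Together with \eqref{aw7}, this shows that
\begin{equation}\label{aw8}
\vv\mapsto\int\vc N^0\cdot\vv+\nu\int\St(\nabla\vw^0):\nabla\vv\quad\text{is negligible.}
\end{equation}

\smallskip
\emph{Step 4: the return flow.} Let $\Theta=\delta\ell\langle-\ri\chi\,k^\perp\cdot\vU/|k|^2\rangle$, and put
\[
\vM_1=\vc Z|_{x_3=0}+h\vU-\nabla_h^\perp\Theta,\qquad\vM=\vM_1+\int_0^h\vw^0_h\rd x_3,\qquad\vw=\vw^0+\cL\vM .
\]
For $\vc f=\vU+\vw^0$, the right side of \eqref{aw2} is $-\Div_h\vM$. Hence $\vU+\vw$ is tangent.

We have $h\vU=\delta\langle\chi\vU\rangle$ and $|k|^2\vU=k(k\cdot\vU)+k^\perp(k^\perp\cdot\vU)$. Therefore
\[
\vM_1=\delta\Big\langle\chi\frac{k\,(k\cdot\vU)}{|k|^2}(1-P|_{x_3=0})\Big\rangle+\delta\ell\Big\langle\ri\frac{\nabla_h^\perp(\chi\,k^\perp\cdot\vU)}{|k|^2}\Big\rangle .
\]
The symbol of $\vM_1$ is dominated by $\delta^2/d+\delta\ell\lesssim\ep$. Since also $\delta A\lesssim\ep$, we get $|\partial_t^i\nabla_h^j\vM|\lesssim\ep\ell^{-j}$ for all $i,j$, and so
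\[
|\cL\vM|+|\partial_t\cL\vM|+\ell|\nabla\cL\vM|\lesssim\ep/\ell\lesssim A,\qquad|\vg\times\cL\vM|\lesssim\ep .
\]
This proves \eqref{aw4} and $\ep\|\vc N\|_{L^\infty}\to0$. Integrating the transport term by parts, we also find
\[
\Big|\int(\partial_t+\vU\cdot\nabla)\cL\vM\cdot\vv\Big|+\nu\Big|\int\St(\nabla\cL\vM):\nabla\vv\Big|\lesssim\Big(\frac\ep{\ell\sqrt\nu}+\frac{\ep\sqrt\nu}{\ell^2}\Big)\|\vv\|_\nu .
\]
The factor on the right tends to zero, by \eqref{a1} and $\ep\lesssim\ell^2$.

\smallskip
\emph{Step 5: the drag.} In view of \eqref{aw8}, it remains to compare $\vc F$ with
\[
\ep^{-1}\vg\times\cL\vM=\ep^{-1}\vM^\perp+O(\delta).
\]
The field $\vM_1^\perp/\ep$ is negligible by Lemma \ref{La2}(i). By \eqref{aw6} and $\delta/d\le\theta$,
\[
\int_0^h\vw_h^0\rd x_3=h\langle\vc b_h\rangle|_{x_3=0}+O(\ep\theta).
\]
Since $\delta s/\ep=\kappa_\ep a$ and $(k^\perp)^\perp=-k$,
\[
\frac h\ep\langle\vc b_h^\perp\rangle|_{x_3=0}=\kappa_\ep\,\eta(x_h/\ell)\Big\langle\chi^2\frac{k\,(k\cdot\vU)}{|k|}\,aQ|_{x_3=0}\Big\rangle .
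\]
By Lemma \ref{La2}(ii), this differs by a negligible field from
\[
\kappa_\ep\chi^2\int\frac{k\,(k\cdot\vU)}{|k|}\,{\rm Re}\,\frac{a\cosh m}{\sinh(m(1+\delta))}\rd\sigma(k).
\]
The imaginary part has dropped out because $\sigma$ is even. As $\delta\to0$ and $\alpha\delta\le\theta s\to0$, the real part tends to $G(k,k\cdot\vU)$ in each of the three cases of \eqref{w5}. By Step 1 and dominated convergence, the last expression tends to $\vc F$ in $L^2((0,T)\times\R^2)$.
\end{proof}

\section{The limit system}\label{c}

\subsection{Identifying the limit system}\label{ci}

We first prove \eqref{w8} for smooth $r$. Fix $\vartheta>0$, take $\zeta,\vW$ from Lemma \ref{Law}, and take $\vw,\Psi$ from Proposition \ref{Paw}. All limits $\ep\to0$ below are taken at fixed $\vartheta$. Put
\[
\vU_a=(\partial_t\vU+\vU\cdot\nabla\vU+\vc F-\nu_0\Delta\vU)^\perp .
\]
Equation \eqref{i7} says precisely that $\partial_tr+\Div\vU_a=0$.

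Let $\mu$ be the left side of \eqref{aw2} for $\vc f=\ep\vU_a+\vW$, and let $\vc Y=-\mu\frac{1-x_3}{1-h}\vg$. Then $\vc X=\ep\vU_a+\vW+\vc Y$ is tangent. The field $\vc Y$ vanishes for $x_h\notin K$, and Lemma \ref{Law} gives
\begin{equation}\label{c1}
|\vc Y|+|\Div\vc Y|+\ep|\partial_t\vc Y|+\ell|\nabla\vc Y|\lesssim s\,e(t),\qquad e(t)=\ep+(1+t/\ep)^{-2}.
\end{equation}
Note that $\int_0^T(e+e^2)\rd t\lesssim\ep$. We define the approximate solution by
\[
\vV=\vU+\vw+\vc X,\qquad q=r+\Psi+\zeta,\qquad H'(\tvr)=H'(1)+\ep q .
\]
The field $\vV$ is tangent, $\vV$ and $q$ are bounded in $L^\infty(0,T;L^2\cap L^\infty)$, and $\tvr=1+\ep q+O(\ep^2q^2)$. Moreover,
\begin{equation}\label{c2}
\|\vV-\vU\|_{L^\infty}+\|\nabla\vc X\|_{L^\infty}+\|\nabla(q-r)\|_{L^\infty}\to0\quad\text{in }L^2(0,T),
\end{equation}
where for $\nabla\vc Y$ we used $s^2\ep/\ell^2\to0$. The same then holds for $\Div\vV=\Div\vc X$.

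Let $\vv=\vu-\vV$ and
\[
\cE(t)=\int\Big(\frac12\vr|\vv|^2+\frac1{\ep^2}E(\vr,\tvr)\Big).
\]
We test \eqref{i2} with $\vV$, test \eqref{i1} with $|\vV|^2/2-q/\ep$, and combine the results with the energy inequality. These test functions are admissible after a cut-off in $x_h$, which preserves tangency. We obtain the relative energy inequality of \cite{FJN}: for a.a.\ $\tau$,
\begin{equation}\label{c3}
\begin{aligned}
\cE(\tau)&+\nu\int_0^\tau\!\!\int\St(\nabla\vv):\nabla\vv\le\cE(0)-\int_0^\tau\!\!\int\vr(\vv\cdot\nabla\vV)\cdot\vv\\
&-\int_0^\tau\!\!\int\big(\vr\,\vc R\cdot\vv+\nu\St(\nabla\vV):\nabla\vv\big)+\int_0^\tau\!\!\int\frac{\tvr-\vr}\ep R_0\\
&-\frac1{\ep^2}\int_0^\tau\!\!\int\big(p(\vr)-p(\tvr)-p'(\tvr)(\vr-\tvr)\big)\Div\vV ,
\end{aligned}
\end{equation}
where
\[
\vc R=\partial_t\vV+\vV\cdot\nabla\vV+\frac1\ep(\vg\times\vV+\nabla q),\qquad R_0=\partial_tq+\vV\cdot\nabla q+\frac{p'(\tvr)}\ep\Div\vV .
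\]

\smallskip
\emph{The pressure terms.} By \eqref{w1} and \eqref{a3}, the last term of \eqref{c3} is at most $C\int_0^\tau\|\Div\vV\|_{L^\infty}\cE\rd t$. Since $\vU\cdot\nabla r=0$,
\[
R_0=\partial_t\Psi+(\vV-\vU)\cdot\nabla r+\vV\cdot\nabla(q-r)+\frac{\Div\vc Y}\ep+\frac{p'(\tvr)-1}\ep\Div\vV .
\]
Hence $R_0\to0$ in $L^1(0,T;L^2\cap L^\infty)$, by \eqref{aw4}, \eqref{c1}, \eqref{c2} and $|p'(\tvr)-1|\lesssim\ep|q|$. By \eqref{a3}, its contribution is at most $C\int_0^\tau\|R_0\|_{L^2\cap L^\infty}(1+\cE)\rd t$.

\smallskip
\emph{The momentum residual.} From the definition of $\vU_a$, from \eqref{aw1}, and from $\vg\times\vc Y=0$, we get $\vc R=\vc R_1+\vc R_2$, with
\begin{align*}
\vc R_1&=\ep\partial_t\vU_a+\partial_t\vc Y+(\vV-\vU)\cdot\nabla\vU+\vV\cdot\nabla\vc X+(\nu_0-\nu)\Delta\vU,\\
\vc R_2&=\vc N-\vc F+\nu\Div\St(\nabla(\vU+\vW))+(\vV-\vU)\cdot\nabla\vw .
\end{align*}
Again $\vc R_1\to0$ in $L^1(0,T;L^2\cap L^\infty)$, and $|\int\vr\,\vc R_1\cdot\vv|\lesssim\|\vc R_1\|_{L^2\cap L^\infty}\cE^{1/2}$ by \eqref{a4}.

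We claim that the form $\int\vr\,\vc R_2\cdot\vv+\nu\int\St(\nabla\vV):\nabla\vv$ is negligible. Since $\ep\|\vc R_2\|_{L^\infty}\to0$, estimate \eqref{a5} lets us replace $\vr$ by $1$. The form then splits into four parts.
\begin{itemize}
\item The first is \eqref{aw5}.
\item The second is $\nu\int_{\partial\Oe}\St(\nabla(\vU+\vW))\vc n\cdot\vv$. By parity, the entries $(1,3)$ and $(2,3)$ of this stress vanish at $x_3=0$ and $x_3=1$. As $\vv$ is tangent, the integrand vanishes on the flat part of the boundary and is $O(s|\vv|)$ on the rough part. So this part is $O(s\|\vv\|_\nu)$.
\item The third is $\nu\int\St(\nabla(\ep\vU_a+\vc Y)):\nabla\vv$, which is negligible by \eqref{c1}.
\item The fourth is $\int((\vV-\vU)\cdot\nabla\vw)\cdot\vv$. After integration by parts it is at most
\[
CA\nu^{-1/2}\big(\|\vV-\vU\|_{L^\infty}+\|\Div\vV\|_{L^\infty}\big)\|\vv\|_\nu ,
\]
which is negligible by \eqref{a1} and \eqref{c2}.
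\end{itemize}

\smallskip
\emph{The quadratic term.} The fields $\vU$ and $\vc X$ contribute at most $C(\|\nabla\vU\|_{L^\infty}+\|\nabla\vc X\|_{L^\infty})\cE$. The gradient of $\vw$ may be large, but \eqref{a7} and \eqref{aw4} give
\begin{equation}\label{c4}
\Big|\int\vr(\vv\cdot\nabla\vw)\cdot\vv\Big|\lesssim\frac A{\sqrt\nu}\|\vv\|\|\vv\|_\nu+\frac{\ep A}{\nu\ell}\|\vv\|_\nu^2 .
\end{equation}
Here $A\lesssim\sqrt\nu$ and $\ep A/(\nu\ell)\lesssim A\to0$. Also $\|\vv\|^2\le2\cE+o(1)\|\vv\|_\nu^2$ by \eqref{a5}. By Young's inequality, \eqref{c4} is therefore bounded by $C\cE$ plus an arbitrarily small multiple of $\|\vv\|_\nu^2$.

\smallskip
Using \eqref{a6} on the left of \eqref{c3}, we arrive at
\[
\cE(\tau)+c\int_0^\tau\|\vv\|_\nu^2\rd t\le\cE(0)+o(1)+\int_0^\tau(C+c_\ep(t))\,\cE\rd t ,
\]
where $c_\ep\to0$ in $L^1(0,T)$. The positive constants $c$ and $C$ do not depend on $\vartheta$, because $\vU$ and $\vw$ do not. By the choice of the data, $\limsup\cE(0)\le C\vartheta^2$. Gronwall's lemma yields
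\begin{equation}\label{c5}
\limsup_{\ep\to0}\Big(\esssup_{0<t<T}\cE+\int_0^T\|\vv\|_\nu^2\rd t\Big)\le C\vartheta^2 .
\end{equation}
For $t\ge t_0$, both $\vV-\vU$ and $(\tvr-1)/\ep-r$ tend to zero uniformly. By \eqref{a3},
\[
\|(\vr-\tvr)/\ep\|_{L^{3/2}(\Oe\cap B)}\lesssim\cE^{1/2}+\ep^{1/3}\cE^{2/3}.
\]
Letting $\vartheta\to0$ proves \eqref{w8}.

\subsection{Anomalous dissipation}

Let $\nu_0=0$. Then $\nu\int_0^T\|\nabla(\vU+\vc X)\|^2\rd t\to0$. By \eqref{c5} and \eqref{aw4}, it suffices to prove \eqref{w9} with $\vw$ in place of $\vu_\ep$.

We apply the negligible form \eqref{aw5} to the tangent field $\vU+\vw$, which is bounded in $\|\cdot\|_\nu$. Since $\vg\times\vU+\nabla r=0$,
\[
(\vg\times\vw+\nabla\Psi)\cdot(\vU+\vw)=\Div\big((r+\Psi)(\vU+\vw)\big),
\]
and this integrates to zero. Next,
\[
(\vU\cdot\nabla\vw)\cdot(\vU+\vw)=\Div\big((\vw\cdot\vU+\tfrac12|\vw|^2)\vU\big)-\vw\cdot(\vU\cdot\nabla\vU),
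\]
whose integral is $O(A)$. The terms containing $\partial_t\vw$ and $\vc F\cdot\vw$ are $O(A)$ as well, and $\nu\int\St(\nabla\vw):\nabla\vU=O(\sqrt\nu)$. What remains is
\[
\nu\int_0^\tau\!\!\int\St(\nabla\vw):\nabla\vw-\int_0^\tau\!\!\int\vc F\cdot\vU\to0 ,
\]
which gives \eqref{w9}.

\subsection{Blocking}

We prove Theorem \ref{T2} by Tartar's method of oscillating test functions. By \eqref{a5}, $\vr\vu$ and $\vu$ have the same weak limit $\vU$. Equation \eqref{i1} gives $\Div\vU=0$, with $U_3=0$ on the lid. Testing \eqref{i2} with $\ep$ times a solenoidal field compactly supported in $(0,T)\times\Omega$ gives $\curl(\vg\times\vU)=0$. Hence $\partial_3\vU=0$ and $U_3=0$.

Let $\vc c\in C_c^\infty((0,T)\times\R^2;\R^2)$. We now put
\[
\Psi=\ell\,\phi_\alpha(x_3)\langle-\ri\chi\,k\cdot\vc c\rangle,\qquad\vM=\int_0^h\nabla_h^\perp\Psi\rd x_3,\qquad\varphi=\nabla_h^\perp\Psi+\cL\vM .
\]
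By \eqref{aw2} and \eqref{aw3}, $\varphi$ is solenoidal and tangent. We have $|\partial_t^i\nabla_h^j\vM|\lesssim\delta\ell^{-j}$, and therefore
\[
|\varphi|+|\partial_t\varphi|+\ell|\nabla\varphi|\lesssim1,\qquad\sqrt\nu\|\nabla\varphi\|\lesssim B_\ep:=\frac{\sqrt\nu}\ell(\sqrt d+s)=\frac1A+\frac{\delta\sqrt\nu}{\ell^2}.
\]
Test \eqref{i2} with $\varphi$. The pressure term vanishes. By \eqref{a7}, the convective term is $O(\nu^{-1/2}+\ep/(\nu\ell))=O(1/A)$. Thus
\begin{equation}\label{c6}
\int_0^T\!\!\int\vr\vu\cdot(\vg\times\varphi)=O(\ep B_\ep),\qquad\vg\times\varphi=-\nabla\Psi+\vg\,\partial_3\Psi+\frac{\vM^\perp}{1-h}.
\end{equation}
The equation of continuity gives $\int_0^T\!\int\vr\vu\cdot\nabla\Psi=-\int_0^T\!\int(\vr-1)\partial_t\Psi=O(\ep\ell)$. The symbol of $\partial_3\Psi$ is dominated by $\alpha\ell\phi_\alpha$. So \eqref{a5} and Lemma \ref{La2}(i) yield
\[
\Big|\int_0^T\!\!\int\vr u_3\,\partial_3\Psi\Big|\lesssim\ep\alpha\ell+\frac{\alpha\ell^2}{\sqrt\nu}(\sqrt d+s)\lesssim\ep B_\ep .
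\]
Now $\ep B_\ep/\delta=\delta_*/\delta+\ep\sqrt\nu/\ell^2\to0$. Dividing \eqref{c6} by $\delta$ and using \eqref{a5}, we conclude that $\int_0^T\!\int\vu\cdot\vM^\perp/\delta\to0$.

Since $\alpha\delta\to0$, we have, uniformly,
\[
\vM^\perp/\delta=-\eta(x_h/\ell)\langle\chi^2k\,(k\cdot\vc c)\rangle+o(1).
\]
Lemma \ref{La2}(ii) therefore gives
\[
\int_0^T\!\!\int_{\R^2}\chi^2\int(k\cdot\vc c)(k\cdot\vU)\rd\sigma(k)\rd x_h\rd t=0 .
\]
By density we may take $\vc c=\vU$, and Theorem \ref{T2} follows.

\subsection{Existence and uniqueness for the limit system}\label{cu}

In this subsection all norms are taken over $\R^2$ unless they involve $\vv$. The potential vorticity $\varpi=\Delta_hr-r$ solves
\[
\partial_t\varpi+\vU\cdot\nabla_h\varpi-\nu_0\Delta_h\varpi=\nu_0\Delta_hr-\curl_h(\chi^2\vD(\vU)),
\]
and $\|\vU\|_{W^{j+1,2}}\lesssim\|\varpi\|_{W^{j,2}}$. Since $\vD$ is smooth and $\vD(0)=0$, the usual commutator and composition estimates give, for $j\ge2$,
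\[
\frac{\rm d}{{\rm d}t}\|\varpi\|_{W^{j,2}}\le C_j(\|\vU\|_{L^\infty})\big(1+\|\nabla\vU\|_{L^\infty}+\|\varpi\|_{L^\infty}\big)\|\varpi\|_{W^{j,2}} .
\]
As for the Euler equations, this yields a local smooth solution, which continues as long as the coefficient is integrable in time. For two solutions, the energy estimate reads
\begin{equation}\label{c7}
\frac12\frac{\rm d}{{\rm d}t}\|r_1-r_2\|_{W^{1,2}}^2+\nu_0\|\nabla(\vU_1-\vU_2)\|_{L^2}^2\le\int_{\R^2}(C+|\nabla\vU_1|)|\vU_1-\vU_2|^2 ,
\end{equation}
where $C$ is a Lipschitz constant of $\vD$ on a disc containing their velocities. This proves uniqueness.

If $\nu_0=0$ and $\vD(\vU)=c\vU$, the source term equals $-c(\chi^2(\varpi+r)+\nabla_h\chi^2\cdot\nabla_hr)$, which is bounded by $C\|\varpi\|_{L^\infty}$. Hence $\varpi$ and $\vU$ stay bounded on finite time intervals. The logarithmic estimate of $\|\nabla\vU\|_{L^\infty}$ from \cite{BKM} then shows that the solution is global.

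Finally, let $\nu_0>0$. Then $\beta=0$, so $\vD$ is linear and nonnegative. The energy estimate bounds $\int_0^T\|\nabla\vU\|_{L^2}^2\rd t$ in terms of $\|\tilde r\|_{W^{1,2}}$. The $L^2$ and $W^{1,2}$ estimates for $\varpi$ close as for the planar Navier--Stokes system, so smooth solutions are global. By \eqref{c7} and Ladyzhenskaya's inequality, the solution map is Lipschitz on bounded subsets of $W^{1,2}$. It therefore extends to every $\tilde r\in W^{1,2}$ and gives the unique solution in $C([0,T];W^{1,2})\cap L^2(0,T;W^{2,2})$.

To prove \eqref{w8} for this solution, we run the argument of Section \ref{ci} with a smooth solution whose datum is within $\vartheta$ of $\tilde r$ in $W^{1,2}$. We must check that the constant in \eqref{c5} is still independent of $\vartheta$, and only the quadratic term matters for this. The right side of \eqref{c4} is now $o(1)\|\vv\|_\nu^2$, because $A\to0$ and $\nu_0>0$. By \eqref{a5} and Ladyzhenskaya's inequality on horizontal sections of the flattened domain,
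\[
\Big|\int\vr(\vv\cdot\nabla\vU)\cdot\vv\Big|\le C\|\nabla\vU\|_{L^2(\R^2)}\|\vv\|\|\vv\|_\nu+o(1)\|\vv\|_\nu^2 .
\]
So the Gronwall factor involves $\vU$ only through $\int_0^T\|\nabla\vU\|_{L^2}^2\rd t$, which is bounded uniformly for $\vartheta\le1$. Letting $\vartheta\to0$ completes the proof of Theorem \ref{T1}.

\end{document}
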